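\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\HGI}{\mathrm{HGI}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Asymptotically Optimal Policies for Resource Sharing Networks]{Asymptotically Optimal Control Policies in Heavy Traffic for Resource Sharing Networks}
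\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rate allocation in the resource sharing networks of Massouli\'e and Roberts (2000), in heavy traffic and with linear holding costs. For networks with local traffic on every resource, Budhiraja and Johnson (2020, 2024) gave policies whose costs converge to the Hierarchical Greedy Ideal (HGI) performance. We give policies whose costs converge to the value of the Brownian control problem, and we show that no admissible policy does better in the limit. This is done for a discounted cost and for a long time average cost. The topology and the positive holding costs are arbitrary, and interarrival times and job sizes need only have finite moments of all orders. With $r$ the heavy traffic parameter, the error is $O(r^{-1/2+\eps})$ plus the rate at which the model parameters converge. Under local traffic the limiting cost is strictly below the HGI performance unless the workload cost function is nondecreasing, in which case the two agree.
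\end{abstract}
\maketitle

\section{Introduction}

Harrison, Mandayam, Shah and Yang \cite{hmsy} asked how capacity should be allocated in the heavily loaded resource sharing networks of Massouli\'e and Roberts \cite{mr}. Such a network has $I$ resources, with capacities $C=(C_1,\dots,C_I)'$, and $J$ types of jobs. A job of type $j$ occupies, simultaneously, every resource $i$ with $K_{ij}=1$, where $K$ is an $I\times J$ incidence matrix. The controller chooses a vector $x\ge0$ of flow rates subject to $Kx\le C$. A job leaves once the flow it has received equals its size, and a linear holding cost is paid until then.

In heavy traffic this problem is formally approximated by a Brownian control problem (BCP) in the sense of \cite{har88}. The BCP is a multidimensional singular control problem. It rarely has an explicit solution, and turning a solution into a policy for the network is a further difficulty. For these reasons \cite{hmsy} set a more modest target, the \emph{Hierarchical Greedy Ideal} (HGI). This is the cost of one particular control in the BCP, under which no resource idles while it has work and the workload is always held in the cheapest configuration of queues.

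Budhiraja and Johnson \cite{bj20} attained HGI performance for exponential primitives, assuming local traffic on every resource and the existence of a certain ranking of the job types. In \cite{bj24} they removed the ranking condition and allowed general distributions with finite exponential moments. The value of the BCP was shown to be an asymptotic lower bound by Budhiraja and Conroy \cite{bc} for the discounted cost, and by Budhiraja, Conroy and Johnson \cite{bcj} for the ergodic cost. Together these results identify the optimal limiting cost when local traffic is present \emph{and} the workload cost function $\clc$ of \eqref{eq:clc} is nondecreasing. They do not provide a policy matching the lower bound for other holding costs, and they give no rate for the convergence of costs. Networks without local traffic are described in \cite{bj24} as needing new ideas.

The present work addresses all three points. Theorems \ref{thm:erg} and \ref{thm:disc} show that, for every incidence matrix and every positive holding cost vector, the optimal cost of the $r$-th network converges to the value of the BCP. They also exhibit a policy that is optimal up to an error $O(r^{-1/2+\eps}+\delta_r)$, where $\delta_r$ measures the convergence of the model parameters. Theorem \ref{thm:hgi} shows that under local traffic this value is strictly smaller than the HGI performance whenever $\clc$ fails to be nondecreasing. This already happens with two resources and three job types (Example \ref{ex:2lln}).

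Only two conditions are imposed. Condition \ref{cond:mom} asks for finite moments of all orders, which admits lognormal job sizes, for instance. Condition \ref{cond:ht} is the usual heavy traffic and stability condition. Both follow from the assumptions of \cite{bj20}, and also from those of \cite{bj24}.

For other families of networks, asymptotic optimality has mostly been proved when the workload is one dimensional \cite{bw,ak}, or for particular examples \cite{bls}. The closest general result is that of Budhiraja and Ghosh \cite{bg12}, who prove convergence of discounted value functions, without a rate, for unitary networks. In those networks an activity uses a single server, so simultaneous use of resources is excluded. Ata, Guang, Harrison and Si \cite{aghs} have recently proposed a general way to translate numerical solutions of a BCP into policies; near optimality is stated there as a conjecture and supported numerically.

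Our policy is given in Definition \ref{def:policy}. It runs a virtual discrete time system under optimal feedback, and it copies the control actions of that system after a short delay. Discrete review and tracking policies go back to Harrison \cite{har96} and Maglaras \cite{mag}, and the idea of adapting a time discretized Brownian control to the network appears in \cite{km,bg12}. The policy is less simple than the threshold policies of \cite{bj20,bj24}. It uses the distributions of the primitives, and in general it requires the solution of a convex dynamic program in dimension $I$. Our results concern expected costs. We do not claim that the exponent $1/2$ is sharp; for some networks with a single bottleneck much smaller errors are known \cite{meyn}.

The proofs compare both the network and the BCP with one Gaussian problem in discrete time, and they use no smoothness of the value function of the BCP. The dynamics are linear, so a control designed for one noise can be used with another. One gives it weight $1-\kappa$, and uses the remaining fraction $\kappa$ of the spare capacity to drain the discrepancy. If the two noises differ by a martingale with variance rate $O(\kappa^2)$, the resulting loss is $O(\kappa)$ uniformly in time (Lemma \ref{lem:over}). We obtain such a pair of noises by conditional quantile coupling, a standard device in strong approximation (cf.\ \cite{bp}). It remains to ensure that the actions to be copied are small enough to be feasible, and that the job sizes on which they depend have been observed in time. Both follow from moment bounds for the optimally controlled virtual system (Proposition \ref{prop:chain}), which we derive from convexity.

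Sections \ref{sec:back} and \ref{sec:bcp} describe the network, the BCP and HGI. Section \ref{sec:pol} contains the policy and the main results, and Section \ref{sec:comp} makes the comparison with HGI. Section \ref{sec:dp} studies the discrete time problem and Section \ref{sec:mom} gives estimates for the input processes. These are combined in Section \ref{sec:cost}, and the proofs are completed in Section \ref{sec:pf}. Facts about renewal processes are collected in an appendix.

We close with notation. We write $|\cdot|$ for the $\ell^1$ norm, $\|\cdot\|_p$ for the $L^p$ norm, $\one$ for a vector of ones, and $\Phi$ for the standard normal distribution function. Inequalities, suprema and positive parts of vectors are taken coordinatewise, and a scalar added to a vector is added to each coordinate. The symbols $H,H_p$ denote finite positive constants that may change from line to line. They may depend on the model data, on the parameters $\theta,\eps$ introduced below, and on $p$. They never depend on $r$, on time, on the policy, or on the auxiliary discount rate $\vt$. Estimates involving $p$ are asserted for every $p\ge2$, and $r$ is always taken sufficiently large.

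\section{General Background}\label{sec:back}

Let $K$ be an $I\times J$ matrix with entries in $\{0,1\}$ and with no zero row or column. In the $r$-th network, type $j$ has i.i.d.\ interarrival times $\{\eta^r_j(n)\}_{n\ge1}$ with mean $1/\lambda_j^r$ and i.i.d.\ job sizes $\{\Delta^r_j(n)\}_{n\ge1}$ with mean $1/\mu^r_j$. All these variables are strictly positive and mutually independent. Jobs of one type are served in order of arrival. Let
\[
A^r_j(t)=\max\Big\{n:\sum_{l\le n}\eta^r_j(l)\le t\Big\},\qquad
S^r_j(t)=\max\Big\{n:\sum_{l\le n}\Delta^r_j(l)\le t\Big\},
\]
and set
\[
\varrho^r_j=\lambda^r_j/\mu^r_j,\qquad v^r=r(C-K\varrho^r),\qquad
(\sigma^r_j)^2=\lambda^r_j\big(\Var\Delta^r_j(1)+(\varrho^r_j)^2\Var\eta^r_j(1)\big).
\]
The next two conditions are in force throughout.

\begin{condition}\label{cond:mom}
For all $j$ and $p$, $\sup_r E[\eta^r_j(1)^p+\Delta^r_j(1)^p]<\infty$.
\end{condition}

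\begin{condition}\label{cond:ht}
As $r\to\infty$, $(\lambda^r,\mu^r,\sigma^r,v^r)\to(\lambda,\mu,\sigma,v^*)$, and every coordinate of the limit lies in $(0,\infty)$.
\end{condition}

The initial queue length $q^r\in\NN_0^J$ is deterministic, and $\hat q^r=q^r/r$ is assumed bounded in $r$. If $B^r_j(t)$ is the cumulative flow given to type $j$, the queue length process is
\[
Q^r(t)=q^r+A^r(t)-S^r(B^r(t)).
\]
Let $\clh_0$ be a $\sigma$-field independent of the primitives, to allow for randomization. For $m,n\in\NN^J$ let $\clh(m,n)$ be generated by $\clh_0$ and the variables $\eta^r_j(l)$, $l\le m_j$, and $\Delta^r_j(l)$, $l\le n_j$, for $1\le j\le J$.

\begin{definition}\label{def:adm}
An absolutely continuous nondecreasing process $B^r$ with $B^r(0)=0$ is an \emph{admissible policy} if $K\dot B^r\le C$, $Q^r\ge0$, and for all $t,m,n$ and all Borel sets $O$,
\begin{equation}\label{eq:nonant}
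\{A^r(t)+\one=m,\ S^r(B^r(t))+\one=n,\ B^r(t)\in O\}\in\clh(m,n).
\end{equation}
\end{definition}

This is a version of the multiparameter non-anticipativity condition of \cite{bg06,bcj}. It lets the controller know even the next arrival times and the sizes of the jobs in service. The policies we construct use neither this information nor randomization.

Fix $h\in(0,\infty)^J$ and $\theta>0$, and let $\hat Q^r(t)=Q^r(r^2t)/r$. The discounted and ergodic costs are
\[
J^r_D(B^r)=\int_0^\infty e^{-\theta t}E[h\cdot\hat Q^r(t)]\,dt,\qquad
J^r_E(B^r)=\limsup_{T\to\infty}\frac1T\int_0^TE[h\cdot\hat Q^r(t)]\,dt .
\]
Their infima over admissible policies are denoted by $V^r_D$ and $V^r_E$.

\section{Brownian Control Problem and Hierarchical Greedy Ideal}\label{sec:bcp}

It is convenient to measure each queue in units of work. Let
\[
M=\operatorname{diag}(1/\mu_j),\qquad G=KM,\qquad \Sigma=\operatorname{diag}(\sigma_j^2),\qquad c_j=h_j\mu_j .
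\]

\begin{definition}\label{def:bcp}
Let $w\in K\RR^J_+$. A \emph{control from $w$} consists of a filtered probability space, a driftless Brownian motion $X$ for that filtration with $X(0)=0$ and covariance $\Sigma$, and a progressively measurable $\RR^J_+$-valued process $Z$ such that
\[
U(t)=KZ(t)-w-KX(t)+v^*t
\]
is nonnegative, nondecreasing and right continuous. Let $V_D(w)$ be the infimum of $\int_0^\infty e^{-\theta t}E[c\cdot Z(t)]dt$ over controls from $w$. Let $V_E$ be the infimum of $\limsup_{T\to\infty}T^{-1}\int_0^TE[c\cdot Z(t)]dt$ over controls from $0$.
\end{definition}

Here $W=KZ$ is the workload and $U$ is the unused capacity. For a given workload the least possible cost rate is
\begin{equation}\label{eq:clc}
\clc(w)=\min\{c\cdot z:z\ge0,\ Kz=w\}=\min\{h\cdot q:q\ge0,\ Gq=w\}.
\end{equation}
This function is convex, positively homogeneous and Lipschitz on $K\RR^J_+$. Using a Borel selection of minimizers, one may regard $U$ as the control and $\clc(W)$ as the cost rate. This is the workload formulation of \cite{hvm}.

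The network has \emph{local traffic} if every unit vector $e_i$ of $\RR^I$ is a column of $K$. In that case $K\RR^J_+=\RR^I_+$, and one possible workload process is the reflected Brownian motion
\begin{equation}\label{eq:rbm}
\check W(t)=w+KX(t)-v^*t+\check U(t),\qquad \check U(t)=\sup_{u\le t}\,[v^*u-w-KX(u)]^+ .
\end{equation}
Its moments are bounded in $t$, and it converges in law to its unique invariant distribution $\pi$ (cf.\ \cite{hw}). Its discounted and ergodic costs are the HGI performances
\[
\HGI_D(w)=\int_0^\infty e^{-\theta t}E\,\clc(\check W(t))\,dt,\qquad \HGI_E=\int\clc\,d\pi .
\]

\section{Control Policy and Convergence to the Optimal Cost}\label{sec:pol}

Fix $\eps\in(0,1/2)$, and fix $b>0$ with $bK\one\le v^*/2$. Define
\[
\delta_r=2\max_i|v^r_i/v^*_i-1|+|\mu^r-\mu|+|\sigma^r-\sigma|,\qquad
\kappa=r^{-1/2+\eps}+\delta_r,\qquad \tau=r^{-1+\eps},
\]
and let $t_k=k\tau$ and $z^r=M\hat q^r$. For large $r$ we have $\kappa\le1$ and
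\begin{equation}\label{eq:vr}
(1-\kappa/2)v^*\le v^r\le(1+\kappa/2)v^*,\qquad \sqrt\tau\le\kappa r^{-\eps/2},\qquad r\tau=r^\eps .
\end{equation}
The dependence on $r$ is often left out of the notation.

\subsection{A Discrete Time Problem}
Let $\zeta\sim N(0,\tau\Sigma)$ and $\chi=K\zeta-v^*\tau$. For $\vt\in[0,\theta]$ put $\alpha=e^{-\vt\tau}$ and
\begin{equation}\label{eq:bell}
\clt_\vt f(w)=\min\{\tau c\cdot z+\alpha Ef(Kz+\chi):\ z\ge0,\ Kz\ge w\},\qquad w\in\RR^I .
\end{equation}
In Section \ref{sec:dp} we show that for $\vt>0$ the limit $f_\vt=\lim_n\clt_\vt^n0$ is a finite convex nondecreasing function with $\clt_\vt f_\vt=f_\vt$. We also show that, along a sequence $\vt\downarrow0$,
\[
f_\vt-f_\vt(0)\to f_0,\qquad \vt f_\vt(0)\to\gamma,\qquad\text{where }\clt_0f_0=f_0+\gamma\tau .
\]
Let $\phi_\vt(w)$ be a Borel choice of minimizer in $\clt_\vt f_\vt(w)$, for example the one of least Euclidean norm.

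Given $z\in\RR^J_+$ and vectors $\bar\zeta_1,\bar\zeta_2,\dots$ in $\RR^J$, the \emph{virtual system started at $z$} is
\begin{equation}\label{eq:virt}
w_0=Kz,\qquad z_k=\phi_\vt(w_k),\qquad w_{k+1}=K(z_k+\bar\zeta_{k+1})-v^*\tau,\qquad k\ge0 .
\end{equation}
With $z_{-2}=z_{-1}=z$ and $\bar\zeta_0=0$, its control actions are
\begin{equation}\label{eq:y}
y_k=z_k-z_{k-1}-\bar\zeta_k,\qquad\text{and they satisfy}\quad Ky_k\ge-v^*\tau,\quad k\ge0 .
\end{equation}

\subsection{Resource Allocation Policy}
The virtual system will be driven by a transform of the network's input. Let $R_j(t)=\sum_{n\le A^r_j(t)+1}\eta^r_j(n)-t$ be the time to the next arrival of type $j$, and let
\[
Y_j(t)=\frac1r\sum_{n=1}^{A^r_j(r^2t)+1}\big(\Delta^r_j(q^r_j+n)-\varrho^r_j\eta^r_j(n)\big).
\]
Let $\clf_t$ be generated by $\clh_0$ and, for all $j$, the interarrival times with index at most $A^r_j(r^2t)+1$ and the sizes with index at most $q^r_j+A^r_j(r^2t)+1$. Neither $Y$ nor $\clf_t$ depends on the policy.

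Given $\clf_t$, the coordinates of $Y(t+\tau)-Y(t)$ are independent, and they are centered by Wald's identity. The conditional distribution function of the $j$-th coordinate depends only on $R=R_j(r^2t)$; call it $F_j(\cdot\,|R)$. Put
\begin{equation}\label{eq:psi}
\psi_j(R,x,u)=\sigma_j\sqrt\tau\;\Phi^{-1}\big((1-u)F_j(x-|R)+uF_j(x|R)\big),\qquad 0<u<1 .
\end{equation}
The \emph{score} of the interval $[t,t+\tau]$ is the vector with coordinates
\[
\int_0^1\psi_j\big(R_j(r^2t),\,Y_j(t+\tau)-Y_j(t),\,u\big)\,du .
\]
It is set to zero on the null event where an integral is not finite.

\begin{definition}\label{def:policy}
Times below are on the diffusion scale, so that $t$ stands for the physical time $r^2t$. Let $N=\lceil r^2/\tau\rceil$. Divide time into cycles, each made of $N+\lceil r/\tau\rceil$ periods of length $\tau$. In the cycle beginning at $T$, period $k\ge0$ is $[T+t_k,T+t_{k+1})$. Let $\bar\zeta_k$ be the score of $[T+t_{k-1},T+t_k]$, $k\ge1$, and define $y_k$ by \eqref{eq:virt} and \eqref{eq:y} with $z=z^r$. Call period $k$ a \emph{tracking period} if $1\le k<N$ and both of the following hold.
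\begin{enumerate}
\item[(a)] For every $j$, the first type $j$ job to arrive after $T+t_{k-1}$ has departed by $T+t_k$.
\item[(b)] The vector
\begin{equation}\label{eq:rate}
\varrho^r+\frac{\kappa b}{r}\one-\frac{1-\kappa}{r\tau}\,y_{k-1}
\end{equation}
is nonnegative.
\end{enumerate}
The offered rate $x$ equals \eqref{eq:rate} in a tracking period. In every other period it equals the \emph{nominal rate} $\varrho^r+b\one/r$. Type $j$ is served at rate $x_j$ when its queue is nonempty, and at rate $0$ otherwise. The resulting policy is denoted by $B^r_D$ when $\vt=\theta$ and by $B^r_E$ when $\vt=0$.
\end{definition}

\begin{lemma}\label{lem:adm}
The policies $B^r_D$ and $B^r_E$ are admissible.
\end{lemma}

\begin{proof}
In a tracking period \eqref{eq:y} and \eqref{eq:vr} give $rK(x-\varrho^r)\le\kappa v^*/2+(1-\kappa)v^*\le v^r$. In any other period $rK(x-\varrho^r)\le v^*/2\le v^r$. Hence $Kx\le C$. Empty queues are not served, so $Q^r\ge0$.

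Whether (a) holds can be observed at time $T+t_k$. If it does, then $y_{k-1}$ is a function of the arrival times and sizes of departed jobs. Consequently, on the event in \eqref{eq:nonant}, changing the primitives with indices beyond $(m,n)$ does not change the evolution up to time $t$. This gives \eqref{eq:nonant}.
\end{proof}

\begin{remark}
The last term in \eqref{eq:rate} copies the virtual action with weight $1-\kappa$. The middle term drains whatever the network holds in excess of the virtual system, including the backlog due to service lost at empty queues. No safety stocks have to be specified. The nominal stretch at the end of each cycle lets the network recover from a rare failure of (a) or (b).

If there is local traffic and $\clc$ is nondecreasing, one may take for $\phi_\vt(w)$ a minimizer of the linear program defining $\clc(w^+)$, because $f_\vt$ is nondecreasing. No dynamic program has to be solved in that case.
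\end{remark}

\subsection{Main Results}
The first two theorems use only Conditions \ref{cond:mom} and \ref{cond:ht}.

\begin{theorem}\label{thm:erg}
There is $H<\infty$ such that for all large $r$,
\[
V_E-H(r^{-1/2+\eps}+\delta_r)\le V^r_E\le J^r_E(B^r_E)\le V_E+H(r^{-1/2+\eps}+\delta_r).
\]
In particular $V^r_E$ and $J^r_E(B^r_E)$ both converge to $V_E$.
\end{theorem}

\begin{theorem}\label{thm:disc}
Suppose that $\hat q^r\to q_0$, and let $\kappa'_r=r^{-1/2+\eps}+\delta_r+|\hat q^r-q_0|$. There is $H<\infty$ such that for all large $r$,
\[
V_D(Gq_0)-H\kappa'_r\le V^r_D\le J^r_D(B^r_D)\le V_D(Gq_0)+H\kappa'_r .
\]
In particular $V^r_D$ and $J^r_D(B^r_D)$ both converge to $V_D(Gq_0)$.
\end{theorem}

\begin{theorem}\label{thm:hgi}
Suppose that the network has local traffic. If $\clc$ is nondecreasing, then $V_E=\HGI_E$ and $V_D=\HGI_D$. Otherwise $V_E<\HGI_E$, and $V_D(w)<\HGI_D(w)$ for every $w\in\RR^I_+$.
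\end{theorem}

The first assertion of Theorem \ref{thm:hgi} is well known (cf.\ \cite{bcj}). Theorem \ref{thm:hgi} is proved in the next section, and Theorems \ref{thm:erg} and \ref{thm:disc} in Section \ref{sec:pf}.

\section{Comparison with HGI Performance}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:hgi}]
Every control satisfies $U\ge\check U$, and so $W\ge\check W$. This gives the first assertion.

Suppose that $\clc$ is not nondecreasing. Then $\clc(w'+ae_i)<\clc(w')$ for some $w'\ge0$, some $i$ and some $a>0$. By convexity, setting the $i$-th coordinate of $w'$ to zero does not decrease $\clc(w')$. After rescaling we obtain $w^0\ge0$ with $w^0_i=0$ and $\clc(w^0+e_i)<\clc(w^0)$. By continuity there is $\delta>0$ such that $\clc(w'+e_i)-\clc(w')\le-\delta$ whenever $w'\ge0$ and $|w'-w^0|\le\delta$. Convexity and homogeneity then give, for every $m\ge1$,
\begin{equation}\label{eq:gain}
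\clc(w'+ae_i)-\clc(w')\le-\delta a\qquad\text{if } w'\ge0,\quad |w'-mw^0|\le\delta m,\quad 0\le a\le1 .
\end{equation}

Let $O_m=\{w'\ge0:|w'-mw^0|\le1\}$. If $\check W(n)\in O_m$, a \emph{push at time $n$} adds to $\check W(t)$, for $t\ge n$, the vector $a(t)e_i$, where $a(t)=[1-\check U_i(t)+\check U_i(n)]^+$. The result is again a control, since $\check U_i+a$ is nondecreasing.

Consider the process $K(X(n+u)-X(n))-v^*u$, $u\ge0$. Let $S'$ and $S$ be the times at which its $i$-th coordinate first reaches $-1/2$ and $-2$. Let $\Lambda$ be the sum of the maxima over $[0,S]$ of the absolute values of its coordinates. Since $\check W_i(n)\le1$, we have $a=0$ after $n+S$. Also $a\ge1/2$ on $[n,n+S']$, and $|\check W-mw^0|\le1+2\Lambda$ on $[n,n+S]$. By \eqref{eq:gain}, the change in total cost caused by the push, whether undiscounted or discounted to time $n$, is at most
\[
-\frac\delta2\int_0^{S'}e^{-\theta u}du\;1_{\{1+2\Lambda\le\delta m\}}+HS\,1_{\{1+2\Lambda>\delta m\}},
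\]
where $H$ is the Lipschitz constant of $\clc$. The triple $(S',S,\Lambda)$ is independent of the past at time $n$, its law does not depend on $m$ or $n$, and $ES^2<\infty$. We can therefore fix $m$ so that this bound has expectation $-\delta'<0$.

Under local traffic $K\Sigma K'$ is nonsingular. Thus the unreflected process stays close to the straight path from its starting point to $mw^0$, over a unit of time, with a probability that is bounded below for starting points in a compact set. By continuity of the reflection map and tightness of $\{\check W(n)\}$,
\[
p_0=\inf_{n\ge1}P(\check W(n)\in O_m)>0 .
\]
A single push at time $1$ gives $V_D(w)\le\HGI_D(w)-e^{-\theta}p_0\delta'$.

For the ergodic cost, call a push active on $[n,n+S]$. Push at every integer $n\ge1$ at which $\check W(n)\in O_m$ and no earlier push is active. Let $\nu(T)$ be the expected number of pushes up to an integer time $T$. Every integer visit to $O_m$ lies in an active interval, so $p_0T\le(1+ES)\nu(T)$. These pushes change the total expected cost by at most $-\delta'\nu(T)$. The part of this change that occurs after $T$ is bounded in absolute value by $H\sum_{l\ge0}E(S-l)^+<\infty$. Hence $V_E\le\HGI_E-\delta'p_0/(1+ES)$.
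\end{proof}

\begin{example}\label{ex:2lln}
Take two resources and three types, where type $1$ uses resource $1$, type $2$ uses resource $2$, and type $3$ uses both. Then
\[
\clc(w)=c_1w_1+c_2w_2-(c_1+c_2-c_3)^+(w_1\wedge w_2),
\]
which is nondecreasing exactly when $c_3\ge c_1\vee c_2$. With exponential primitives, the policies of \cite{bj20,bj24} attain HGI performance here. If $c_3<c_1\vee c_2$, the policies of Definition \ref{def:policy} have strictly smaller limiting costs.
\end{example}

\begin{example}
The matrix $K=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is given in \cite{bj24} as an instance outside the scope of that work, since its workload lives in a wedge. Theorems \ref{thm:erg} and \ref{thm:disc} apply to it. For any $K$, if the primitives are exponential, $\mu^r=\mu$, and $\varrho^r=\varrho-\beta^*/r$ with $\varrho>0$, $K\varrho=C$ and $K\beta^*>0$, then $\delta_r=O(1/r)$. The error in Theorem \ref{thm:erg} is then $O(r^{-1/2+\eps})$.
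\end{example}

\section{Some Properties of the Discrete Time Problem}\label{sec:dp}

Let $\{\clg_k\}_{k\ge0}$ be a filtration. For $k\ge1$ let $\zeta_k\sim N(0,\tau\Sigma)$ be $\clg_k$-measurable and independent of $\clg_{k-1}$. Given a $\clg_0$-measurable $w$, a \emph{plan from $w$} is an adapted sequence $\{Z_k\}$ in $\RR^J_+$ with
\[
KZ_0\ge w,\qquad KZ_k\ge K(Z_{k-1}+\zeta_k)-v^*\tau,\quad k\ge1 .
\]
We use freely that $|z|$, $|Kz|$ and $c\cdot z$ are comparable for $z\ge0$.

\begin{proposition}\label{prop:dp}
Let $\vt\in(0,\theta]$. The function $f=f_\vt=\lim_n\clt_\vt^n0$ is finite, convex and nondecreasing. It satisfies $f(w)=f(w^+)\ge f(0)\ge0$ and $\clt_\vt f=f$. Every plan from $w$ satisfies
\begin{equation}\label{eq:plan}
E\sum_{k\ge0}\alpha^k\tau\,c\cdot Z_k\ge Ef(w).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $(1-\alpha)f(Kz)\le\tau(c\cdot z+H)$ for $z\ge0$;
\item[(ii)] $f$ is Lipschitz with constant $H/\vt$;
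\item[(iii)] $f(w)-f(0)\ge\sum_{k<n}\alpha^k\tau\big(|w^+|/H-H(1+t_k)\big)$ for all $n\ge1$;
\item[(iv)] $f(w)-f(0)\le H(1+|w^+|^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constraint set in \eqref{eq:bell} contains $|w^+|\one$, depends only on $w^+$, and shrinks as $w$ increases. By induction, the functions $\clt^n_\vt0$ are nonnegative, convex, nondecreasing and of linear growth, and they increase with $n$. The minima are attained because the objective is continuous and at least $\tau c\cdot z$. A second induction shows that the first $n$ terms of the cost of any plan from $w$ have conditional expectation at least $\clt^n_\vt0(w)$ given $\clg_0$. This gives \eqref{eq:plan}.

Since $bK\one\le v^*$, the recursion $Z_0=z$, $Z_k=(Z_{k-1}+\zeta_k-b\tau)^+$ defines a plan from $Kz$. Comparison with the supremum of a Brownian motion with drift $-b$ gives $EZ_{k,j}\le z_j+\sigma_j^2/(2b)$. This proves (i), and hence $0\le f(w)\le H(1+|w|)/\vt$. For a convex function on $\RR^I$ this bound implies (ii). The objectives in \eqref{eq:bell} corresponding to $\clt^n_\vt0$ converge locally uniformly in $z$ and are bounded below by $\tau c\cdot z$. Their minima therefore converge, and $\clt_\vt f=f$.

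For (iii), iterate this equation along the plan generated by the minimizers, and use $f\ge f(0)$:
\[
f(w)\ge\sum_{k<n}\alpha^k\tau E[c\cdot Z_k]+\alpha^nf(0).
\]
Here $EKZ_k\ge(w-v^*t_k)^+$, and $(1-\alpha^n)f(0)\le H\sum_{k<n}\alpha^k\tau$ by (i). This gives (iii).

For (iv) we first prove a local bound. Monotonicity gives $f(w)\ge\alpha Ef(w+\chi)$. Iterate this $n=\lceil1/\tau\rceil$ times from $w=0$, with independent copies $\chi_l$ of $\chi$. By (i),
\[
E[f(\chi_1+\dots+\chi_n)-f(0)]\le(\alpha^{-n}-1)f(0)\le H .
\]
For fixed $w$, the probability that $\chi_1+\dots+\chi_n\ge w$ is bounded below uniformly in $\tau$. Indeed $t_n\in[1,2]$, $\Sigma$ is nonsingular, and $K$ is nonnegative with no zero row. Since $f-f(0)$ is nonnegative and nondecreasing, it follows that it is bounded on compact sets, uniformly in $\tau$ and $\vt$.

Now let $z\ge0$ and $z'=(z+\zeta-b\tau)^+$. Then $E\sum_j(z_j')^2\le\sum_jz_j^2-2b\tau|z|+H\tau$. Thus there are constants $H_1,H_2$ such that $\varphi(z)=H_1\sum_jz_j^2$ satisfies
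\[
\tau c\cdot z+E\varphi(z')\le\varphi(z)\qquad\text{for }|z|\ge H_2 .
\]
Let $u(z)=f(Kz)-f(0)-\varphi(z)$, which is bounded above by (ii). Since $f(Kz)\le\tau c\cdot z+\alpha Ef(Kz')$, we have $u(z)\le\alpha Eu(z')$ for $|z|\ge H_2$. For $|z|\le H_2$ the local bound gives $u(z)\le H$. Hence $\sup u\le\max\{H,\alpha\sup u\}$, and so $\sup u\le H$. Taking $z=|w^+|\one$ gives (iv).
\end{proof}

\begin{proposition}\label{prop:ergdp}
For each $r$ there is a sequence $\vt\downarrow0$ along which $\vt f_\vt(0)\to\gamma\in[0,H]$ and $f_\vt-f_\vt(0)\to f_0$ locally uniformly. The function $f_0$ is nonnegative, convex and nondecreasing, $\clt_0f_0=f_0+\gamma\tau$, and
\begin{equation}\label{eq:f0}
\begin{gathered}
|w^+|^2/H-H\le f_0(w)\le H(1+|w^+|^2),\\
|f_0(w)-f_0(w')|\le H(1+|w|+|w'|)\,|w-w'| .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
By (iv) and convexity, the functions $f_\vt-f_\vt(0)$ satisfy the upper bound and the local Lipschitz bound in \eqref{eq:f0}. Together with (i) and the Arzel\`a--Ascoli theorem, this gives the sequence. We pass to the limit in
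\[
\clt_\vt\big(f_\vt-f_\vt(0)\big)=f_\vt-f_\vt(0)+(1-\alpha)f_\vt(0)
\]
as in the previous proof, using (iv) for dominated convergence. Finally (iii) gives $f_0(w)\ge t_n(|w^+|/H-H(1+t_n))$ for all $n$. Choosing $t_n$ within $\tau$ of $|w^+|/(2H^2)$ yields the lower bound.
\end{proof}

Call an adapted sequence $\{\bar\zeta_k\}$ \emph{dominated} if, almost surely, the conditional law of $\bar\zeta_k$ given the past gives every convex function $\varphi$ an expectation at most $E\varphi(\zeta)$. Such a sequence consists of martingale differences whose conditional $p$-th moments are at most $H_p\tau^{p/2}$.

\begin{proposition}\label{prop:chain}
Let $\{\bar\zeta_k\}$ be dominated, and consider \eqref{eq:virt} with $z$ in a fixed bounded set.
\begin{enumerate}
\item[(a)] If $\vt=\theta$, then $E\sum_{k\ge0}\alpha^k\tau c\cdot z_k\le f_\theta(Kz)$ and $\|z_k\|_p\le H_p(1+t_k)$.
\item[(b)] If $\vt=0$, then $E\sum_{0\le k<n}\tau c\cdot z_k\le H+\gamma t_n$ and $E|z_k|^p\le H_p(1+t_k)$.
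\end{enumerate}
\end{proposition}

\begin{proof}
Write $f=f_\vt$, and let $E_k$ denote conditional expectation at step $k$. Let $\gamma'=0$ in case (a) and $\gamma'=\gamma$ in case (b). The equation for $f$, its convexity, and domination give
\begin{equation}\label{eq:drift}
\tau c\cdot z_k+\alpha E_kf(w_{k+1})\le f(w_k)+\gamma'\tau .
\end{equation}
Since $f\ge0$, summation gives both cost bounds. The equation for $f$, Jensen's inequality and monotonicity also give
\begin{equation}\label{eq:sand}
\alpha f(Kz_k-v^*\tau)-\gamma'\tau\le f(w_k)\le f(Kz_k).
\end{equation}

(a) By \eqref{eq:sand} and Proposition \ref{prop:dp}(iii) with $n=\lceil1/\tau\rceil$, we have $|z_k|\le H(1+f(w_k))$. By \eqref{eq:sand} and Proposition \ref{prop:dp}(i), we have $(1-\alpha)f(w_k)\le\tau(c\cdot z_k+H)$. Thus \eqref{eq:drift} yields $E_kf(w_{k+1})\le f(w_k)+H\tau$. Since $f$ is Lipschitz, the martingale differences $f(w_{k+1})-E_kf(w_{k+1})$ have $L^p$ norm at most $H_p\sqrt\tau$. Burkholder's inequality now gives $\|f(w_k)\|_p\le H_p(1+t_k)$.

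(b) Let $\Lambda_k=1+f(w_k)$. By \eqref{eq:f0} and \eqref{eq:sand},
\[
(1+|z_k|^2)/H\le\Lambda_k\le H(1+|z_k|^2),\qquad |f(w_k)-f(Kz_k)|\le H\tau\sqrt{\Lambda_k}.
\]
With $\bar\chi=K\bar\zeta_{k+1}-v^*\tau$ we also have $|f(w_{k+1})-f(Kz_k)|\le H(\sqrt{\Lambda_k}+|\bar\chi|)|\bar\chi|$. These bounds and \eqref{eq:drift} give
\[
E_k|\Lambda_{k+1}-\Lambda_k|^p\le H_p(\tau\Lambda_k)^{p/2},\qquad
E_k[\Lambda_{k+1}-\Lambda_k]\le\tau\big(H-\sqrt{\Lambda_k}/H\big).
\]
For $x\ge0$ and $x+d\ge0$ one has $(x+d)^p\le x^p+px^{p-1}d+H_p(x^{p-2}d^2+|d|^p)$. Since $\Lambda_k\ge1$ and $p\ge2$, we obtain
\[
E_k\Lambda_{k+1}^p\le\Lambda_k^p+\tau\Lambda_k^{p-1}\big(H_p-\sqrt{\Lambda_k}/H\big)\le\Lambda_k^p+H_p\tau .
\]
Hence $E\Lambda_k^p\le H_p(1+t_k)$, which proves (b).
\end{proof}

\section{Moment Estimates}\label{sec:mom}

Let $L_j(t)=\sum_{n\le q^r_j+A^r_j(t)}\Delta^r_j(n)$ be the type $j$ work that has arrived by physical time $t$. Let $L^+_j(t)$ be the same sum with one more term. Define
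\[
\Xi(t)=\frac{L(r^2t)}r-rt\varrho^r,\qquad \hat Z(t)=\frac{L(r^2t)-B^r(r^2t)}r,
\]
and define $\Xi^+$ and $\hat Z^+$ in the same way from $L^+$. The processes $\Xi$ and $\Xi^+$ do not depend on the policy. For an admissible policy, $Q^r\ge0$ implies $\hat Z^+\ge0$. Together with \eqref{eq:nonant} it also implies that $\hat Z^+$ is $\{\clf_t\}$-adapted.

\begin{lemma}\label{lem:queue}
For every admissible policy and every $t\ge0$,
\[
E[h\cdot\hat Q^r(t)]\le(1+H\kappa)E[c\cdot\hat Z^+(t)],\qquad
E[c\cdot\hat Z^+(t)]\le(1+H\kappa)E[h\cdot\hat Q^r(t)]+H\kappa .
\]
\end{lemma}

\begin{proof}
Fix $j$, drop the indices $j$ and $r$, and evaluate all processes at physical time $r^2t$. Let $n_0=S(B)+1$ and $n_1=q+A+1$, so that $Q=n_1-n_0$. Then
\[
0\le L^+-B-\sum_{n_0<n\le n_1}\Delta(n)\le\Delta(n_0).
\]
By \eqref{eq:nonant}, the event $\{n_0<n\le n_1\}$ is independent of $\Delta(n)$. So the sum has mean $EQ/\mu^r_j$. Next,
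\[
\Delta(n_0)\le\kappa Q+\sum_{0\le l<n_1}\big(\Delta(n_1-l)-\kappa l\big)^+ .
\]
As $n_1$ is independent of the sizes, the last sum has mean at most $E\Delta(1)+E\Delta(1)^2/(2\kappa)$. Divide by $r$, and use $1/(r\kappa)\le\kappa$ and $|\mu^r-\mu|\le\kappa$.
\end{proof}

\begin{lemma}\label{lem:input}
For all $t\ge0$,
\begin{gather*}
\|\Xi(t)-\Xi(0)-Y(t)\|_p+\|\Xi^+(t)-\Xi(t)\|_p\le H_p/r,\\
\Big\|\sup_{0\le u\le\tau}|\Xi(t+u)-\Xi(t)|\Big\|_p\le H_p\sqrt\tau,\qquad
\|\Xi(0)-z^r\|_p\le H_p\kappa .
\end{gather*}
\end{lemma}

\begin{proof}
The variable $r(\Xi^+_j(t)-\Xi_j(t))$ has the law of $\Delta^r_j(1)$, and
\[
r\big(\Xi^+_j(t)-\Xi_j(0)-Y_j(t)\big)=\varrho^r_jR_j(r^2t).
\]
The first bound thus follows from Lemma \ref{lem:ren}. The input of type $j$ starts afresh at its first arrival after $r^2t$, so the second bound follows from the same lemma, applied over a physical time $r^2\tau$. Finally, $r\Xi_j(0)$ is a sum of $q^r_j\le Hr$ independent sizes. Hence $\|\Xi(0)-z^r\|_p\le H_p(r^{-1/2}+|\mu^r-\mu|)$.
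\end{proof}

Fix $s\ge0$. Let $s_k=s+t_k$ and $\xi_k=Y(s_k)-Y(s_{k-1})$, and let $\bar\zeta_k$ be the score of $[s_{k-1},s_k]$. Adjoin i.i.d.\ uniform variables $u_{k,j}$ on $(0,1)$, independent of everything else, and put
\begin{equation}\label{eq:zeta}
\zeta_{k,j}=\psi_j\big(R_j(r^2s_{k-1}),\xi_{k,j},u_{k,j}\big),\qquad
\clg_k=\clf_{s_k}\vee\sigma(u_{l,j}:l\le k,\ j\le J).
\end{equation}

\begin{lemma}\label{lem:couple}
The vector $\zeta_k$ is $N(0,\tau\Sigma)$ and independent of $\clg_{k-1}$. With respect to $\{\clg_k\}$, the $\xi_k$ are martingale differences and $\{\bar\zeta_k\}$ is dominated. Moreover
\[
\|\xi_k-\zeta_k\|_p+\|\xi_k-\bar\zeta_k\|_p\le H_p\kappa\sqrt\tau .
\]
\end{lemma}

\begin{proof}
The conditional law of $\xi_k$ given $\clg_{k-1}$ is the one described above \eqref{eq:psi}. Under this conditioning, the arguments of $\Phi^{-1}$ in \eqref{eq:zeta} are independent uniform variables, which gives the law of $\zeta_k$. Also $(\xi_{k,j},\zeta_{k,j})$ is then the quantile coupling of its marginals, which attains the Wasserstein distance $\clw_p$ for every $p$.

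Let $\ell=r^2\tau$ and $R=R_j(r^2s_{k-1})$. If $R>\ell$, then $\xi_{k,j}=0$. Otherwise $r\xi_{k,j}$ has the conditional law of the variable $\xi^0(\ell-R)$ in Lemma \ref{lem:clt}. That lemma, Lemma \ref{lem:ren} and the inequality $\sqrt\ell-\sqrt{(\ell-R)^+}\le\sqrt R$ give
\[
r\|\xi_{k,j}-\zeta_{k,j}\|_p\le H_p\big(\ell^\eps+\|\sqrt R\|_p+|\sigma^r_j-\sigma_j|\sqrt\ell\,\big)\le H_p\,r\kappa\sqrt\tau .
\]
Here we used $\ell^\eps\le r^{3\eps/2}\le r\kappa\sqrt\tau$. Since $\bar\zeta_k=E[\zeta_k\,|\,\clg_{k-1}\vee\clf_{s_k}]$, the assertions about $\bar\zeta_k$ follow from Jensen's inequality.
\end{proof}

The next lemma controls the discrepancy between two systems uniformly in time. It will be applied to each coordinate of a vector process.

\begin{lemma}\label{lem:over}
Let $a\in[r^{-1/2+\eps},1]$. Let $\{d_k\}_{k\ge1}$ be real martingale differences, let $\Psi$ be a right continuous real process, and put $g_k=\sup_{t_k\le t<t_{k+1}}|\Psi(t)-\sum_{l\le k}d_l|$. Suppose that for all $k$ and $p$,
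\[
\|d_k\|_p\le H_pa\sqrt\tau,\qquad\|g_k\|_p\le H_p\sqrt\tau .
\]
Then $D(t)=\sup_{0\le u\le t}[\Psi(t)-\Psi(u)-\tfrac12ab(t-u)]$ satisfies $\sup_t\|D(t)\|_p\le H_pa$ for all $p$.
\end{lemma}

\begin{proof}
For $t\in[t_k,t_{k+1})$ we have $0\le D(t)\le g_k+ab\tau+D'+D''$, where
\[
D'=\max_{0\le n\le k}\Big[\sum_{l=k-n+1}^kd_l-\frac{ab\,t_n}4\Big],\qquad
D''=\max_{0\le n\le k}\Big[g_{k-n}-\frac{ab\,t_n}4\Big].
\]
Let $m(y)$ be the maximum of $|\sum_{l=k-n+1}^kd_l|$ over $n\le k$ with $t_n\le y$. The inequalities of Doob, Burkholder and Minkowski give $\|m(y)\|_p\le H_pa\sqrt y$. Let $x\ge1$. If $D'>ax$, then $m(2^ix)>a2^ix/H$ for some integer $i\ge0$. Therefore
\[
P(D'>ax)\le H_p\sum_{i\ge0}(2^ix)^{-p/2}\le H_px^{-p/2}.
\]
Also, for $p\ge2/\eps$,
\[
P(D''>ax)\le H_p\Big(\frac{\sqrt\tau}a\Big)^p\sum_{n\ge0}\Big(x+\frac{bt_n}4\Big)^{-p}
\le H_p\,r^{-p\eps/2}\tau^{-1}x^{1-p}\le H_px^{1-p}.
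\]
Since $p$ is arbitrary and $\sqrt\tau\le a$, the lemma follows.
\end{proof}

\section{Bounds on the Costs}\label{sec:cost}

\subsection{Upper bounds}
For a virtual system \eqref{eq:virt}, let $\tilde z$ and $\tilde X$ be the continuous functions that are linear on each $[t_k,t_{k+1}]$ and satisfy
\[
\tilde z(t_k)=z_{k-2},\qquad\tilde X(t_k)=\sum_{1\le l\le k-2}\bar\zeta_l,\qquad k\ge0 .
\]
Then $\tilde z\ge0$. The slope of $\tilde z-\tilde X$ is $0$ on $[0,\tau]$, and it is $y_{k-1}/\tau$ on $[t_k,t_{k+1}]$ for $k\ge1$. If $\{\bar\zeta_k\}$ is dominated, Proposition \ref{prop:chain} gives
\begin{equation}\label{eq:tildecost}
\begin{aligned}
\int_0^\infty e^{-\theta t}E[c\cdot\tilde z(t)]\,dt&\le f_\theta(Kz)+H\tau&&\text{if }\vt=\theta,\\
\int_0^{t_n}E[c\cdot\tilde z(t)]\,dt&\le H+\gamma t_n&&\text{if }\vt=0 .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:up}
$J^r_D(B^r_D)\le f_\theta(Kz^r)+H\kappa$ and $J^r_E(B^r_E)\le\gamma+H\kappa$.
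\end{proposition}

\begin{proof}
Let $x(t)$ be the offered rate at diffusion time $t$, and let $\Theta(t)=\Xi(t)+r\int_0^t(\varrho^r-x(u))du$. Each type is served at its offered rate whenever it has work. So $\hat Z$ is the coordinatewise reflection of $\Theta$ at zero, and for $s\le t$,
\begin{equation}\label{eq:refl}
\hat Z(t)=\max\Big\{\hat Z(s)+\Theta(t)-\Theta(s),\ \sup_{s\le u\le t}[\Theta(t)-\Theta(u)]\Big\}.
\end{equation}

\emph{Step 1: an a priori bound.} Let $D^0(t)=\sup_{u\le t}[\Xi(t)-\Xi(u)-\frac b2(t-u)]$. By Lemmas \ref{lem:input} and \ref{lem:couple}, Lemma \ref{lem:over} applies with $a=1$, $\Psi=\Xi-\Xi(0)$ and $d_k=\xi_k$. Hence $\sup_t\|D^0(t)\|_p\le H_p$. We claim that
\begin{equation}\label{eq:crude}
\hat Z(t)\le\Xi(0)+D^0(t)+Hr^\eps,\qquad t\ge0 .
\end{equation}
Under the nominal rate, $\Theta-\Xi$ has slope $-b$. If no tracking period has begun by time $t$, the claim follows from \eqref{eq:refl} with $s=0$. Otherwise let $t'\le t$ be the start of the last such period, and put $s=t\wedge(t'+\tau)$. By (a) in Definition \ref{def:policy}, all work present at time $s$ arrived after $t'-\tau$. Thus
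\[
\hat Z(s)\le\Xi(s)-\Xi(t'-\tau)+2r\tau\varrho^r .
\]
The rate is nominal on $[s,t)$, so \eqref{eq:refl} gives $\hat Z(t)\le D^0(t)+b\tau+2r\tau\varrho^r$. This proves \eqref{eq:crude}.

If a cycle begins at $T>0$, the rate is nominal on $[T-r,T)$. By \eqref{eq:refl} and \eqref{eq:crude}, for large $r$,
\[
\hat Z(T)\le D^0(T)+[\hat Z(T-r)-br/2]^+\le D^0(T)+D^0(T-r)+\Xi(0).
\]
Consequently $\|\hat Z(T)\|_p\le H_p$ at the beginning $T$ of every cycle, including $T=0$.

\emph{Step 2: the state while tracking.} Fix a cycle, beginning at $T$, and consider its virtual system. Let
\begin{gather*}
\Psi(t)=\Xi(T+t)-\Xi(T)-(1-\kappa)\tilde X(t),\\
D(t)=\sup_{0\le u\le t}\big[\Psi(t)-\Psi(u)-\tfrac12\kappa b(t-u)\big].
\end{gather*}
By Lemma \ref{lem:input} and Lemma \ref{lem:couple} with $s=T$, Lemma \ref{lem:over} applies with $a=\kappa$ and $d_k=\xi_k-(1-\kappa)\bar\zeta_k$. (The delay in $\tilde X$ adds at most $|\bar\zeta_{k-1}|+|\bar\zeta_k|$ to $g_k$ for $k\ge1$, and nothing to $g_0$.) Hence $\sup_t\|D(t)\|_p\le H_p\kappa$.

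Suppose that periods $1,\dots,k-1$ are tracking periods. By \eqref{eq:rate}, and since $b\ge\kappa b$ in period $0$, we have for $0\le u\le t\le t_k$,
\[
\Theta(T+t)-\Theta(T+u)\le(1-\kappa)\big(\tilde z(t)-\tilde z(u)\big)+\Psi(t)-\Psi(u)-\kappa b(t-u).
\]
As $\tilde z\ge0$ and $\tilde z(0)=z^r$, formula \eqref{eq:refl} gives, for $t\le t_k$,
\begin{equation}\label{eq:track}
\hat Z(T+t)\le Z^*(t):=(1-\kappa)\tilde z(t)+D(t)+\Upsilon(t),
\end{equation}
where $\Upsilon(t)=[\hat Z(T)-(1-\kappa)z^r-\kappa bt/2]^+$. The process $Z^*$ is defined whether or not tracking takes place.

\emph{Step 3: tracking rarely fails.} For $B^r_E$ let $n=N$, and for $B^r_D$ let $n=\lfloor r^{\eps/2}/\tau\rfloor\le N$. In both cases Proposition \ref{prop:chain} gives $\|z_k\|_p\le H_pr^{\eps/2}$ for $k\le n$. (In the first case use part (b) with exponent $p\vee(4/\eps)$.) Let $\Omega_0$ be the event that for all $1\le k<n$,
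\[
|y_{k-1}|+|Z^*(t_k)|+|\Xi(T+t_k)-\Xi^+(T+t_{k-1})|\le r\tau\min_j\varrho^r_j .
\]
The left side has $L^p$ norm at most $H_pr^{\eps/2}$, while $r\tau=r^\eps$ and $n\le2r^3$. Markov's inequality with a large $p$ gives $P(\Omega_0^c)\le Hr^{-4}$.

We show by induction that on $\Omega_0$ the periods $1,\dots,n-1$ are all tracking periods. Let $1\le k<n$, and suppose this holds for periods $1,\dots,k-1$. Requirement (b) for period $k$ follows from the bound on $y_{k-1}$. By \eqref{eq:track},
\begin{multline*}
\frac1r\Big[B^r\big(r^2(T+t_k)\big)-L^+\big(r^2(T+t_{k-1})\big)\Big]\\
=r\tau\varrho^r+\Xi(T+t_k)-\Xi^+(T+t_{k-1})-\hat Z(T+t_k)\ge0,
\end{multline*}
and this is requirement (a).

Thus \eqref{eq:track} holds on $\Omega_0$ for all $t\le t_n$. On $\Omega_0^c$ we use \eqref{eq:crude} and the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{eq:mean}
E[c\cdot\hat Z(T+t)]\le E[c\cdot\tilde z(t)]+H\kappa+HE|\Upsilon(t)|,\qquad t\le t_n .
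\end{equation}

\emph{Step 4: the costs.} For $B^r_D$ take $T=0$. Then $\hat Z(0)=\Xi(0)$, so $E|\Upsilon(t)|\le H\kappa$ by Lemma \ref{lem:input}. Use \eqref{eq:mean} and \eqref{eq:tildecost} before $t_n$, and \eqref{eq:crude} after $t_n$. This gives
\[
\int_0^\infty e^{-\theta t}E[c\cdot\hat Z(t)]\,dt\le f_\theta(Kz^r)+H\kappa+Hr^\eps e^{-\theta t_n}\le f_\theta(Kz^r)+H\kappa .
\]
For $B^r_E$, Step 1 gives $E\int_0^\infty|\Upsilon(t)|dt\le HE|\hat Z(T)|^2/\kappa\le H/\kappa$. By \eqref{eq:mean}, \eqref{eq:tildecost} and \eqref{eq:crude}, the integral of $E[c\cdot\hat Z]$ over any cycle is at most
\[
(\gamma+H\kappa)t_N+H/\kappa+Hr^{1+\eps}.
\]
All cycles have the same length, which is at least $t_N\ge r^2$. So the upper long time average of $E[c\cdot\hat Z]$ is at most $\gamma+H\kappa$.

Finally $E|\hat Z^+(t)-\hat Z(t)|\le H/r$, and both $f_\theta(Kz^r)$ and $\gamma$ are at most $H$. Lemma \ref{lem:queue} completes the proof.
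\end{proof}

The same construction applies to the BCP, where tracking never has to be interrupted.

\begin{proposition}\label{prop:upb}
For $z$ in a fixed bounded subset of $\RR^J_+$, $V_D(Kz)\le f_\theta(Kz)+H\kappa$. Also $V_E\le\gamma+H\kappa$.
\end{proposition}

\begin{proof}
Run the virtual system from $z$ with $\bar\zeta_k=X(t_k)-X(t_{k-1})$. For the ergodic cost take $z=0$. Let $Z$ be the coordinatewise reflection at zero of the continuous adapted process
\[
\Theta(t)=z+X(t)+(1-\kappa)\big(\tilde z(t)-z-\tilde X(t)\big)-\kappa bt\one .
\]
By \eqref{eq:y}, the function $K(\Theta(t)-z-X(t))+v^*t$ starts at $0$ and has slope at least $\kappa(v^*-bK\one)\ge0$. Since $Z-\Theta$ is nonnegative and nondecreasing, $Z$ is a control from $Kz$.

As in \eqref{eq:track}, $Z\le\tilde z+D+\kappa z$, where $D$ is now formed from $\Psi=X-(1-\kappa)\tilde X$. Lemma \ref{lem:over} with $a=\kappa$ and $d_k=\kappa\bar\zeta_k$ gives $\sup_tE|D(t)|\le H\kappa$. Now apply \eqref{eq:tildecost}.
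\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:low}
Let $\vt\in(0,\theta]$. Every admissible policy satisfies
\begin{equation}\label{eq:lown}
\int_0^\infty e^{-\vt t}E[h\cdot\hat Q^r(t)]\,dt\ge f_\vt(Kz^r)-H\kappa/\vt .
\end{equation}
For $z$ in a fixed bounded subset of $\RR^J_+$, every control from $Kz$ satisfies
\begin{equation}\label{eq:lowb}
\int_0^\infty e^{-\vt t}E[c\cdot Z(t)]\,dt\ge f_\vt(Kz)-H\kappa/\vt .
\end{equation}
\end{proposition}

\begin{proof}
By the capacity constraint, the process
\begin{equation}\label{eq:idle}
K\hat Z^+(t)-K\Xi^+(t)+v^rt=rtC-KB^r(r^2t)/r
\end{equation}
is nonnegative and nondecreasing. Fix $s\in[0,\tau)$, and use the notation of \eqref{eq:zeta}. Put $D_0=0$ and
\begin{gather*}
D_k=\Big[D_{k-1}+\zeta_k-(1-\kappa)\big(\Xi^+(s_k)-\Xi^+(s_{k-1})\big)-\kappa b\tau\Big]^+,\\
Z_k=(1-\kappa)\hat Z^+(s_k)+D_k .
\end{gather*}
The sequence $\{Z_k\}$ is nonnegative and $\{\clg_k\}$-adapted. By \eqref{eq:idle} and \eqref{eq:vr},
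\[
K(Z_k-Z_{k-1}-\zeta_k)\ge-\big((1-\kappa)v^r+\kappa bK\one\big)\tau\ge-v^*\tau .
\]
It is therefore a plan from $w=(1-\kappa)(K\Xi^+(s)-v^rs)$, and $E|w-Kz^r|\le H\kappa$ by Lemma \ref{lem:input}.

For $t\in[t_k,t_{k+1})$ let $\Psi(t)=\sum_{l\le k}\zeta_l-(1-\kappa)(\Xi^+(s_k)-\Xi^+(s))$. Solving the recursion gives
\[
D_k=\max_{0\le l\le k}\big[\Psi(t_k)-\Psi(t_l)-\kappa b(t_k-t_l)\big].
\]
By Lemmas \ref{lem:input} and \ref{lem:couple}, Lemma \ref{lem:over} applies with $a=\kappa$ and $d_k=\zeta_k-(1-\kappa)\xi_k$. Hence $\sup_kE|D_k|\le H\kappa$. Now \eqref{eq:plan}, Proposition \ref{prop:dp}(ii) and the bound $\sum_k\alpha^k\tau\le H/\vt$ yield
\[
\sum_{k\ge0}\alpha^k\tau E[c\cdot\hat Z^+(s+t_k)]\ge f_\vt(Kz^r)-H\kappa/\vt .
\]
Multiply the left side by $e^{-\vt s}\ge\alpha$ and average over $s\in[0,\tau)$. Since $(1-\alpha)f_\vt(Kz^r)\le H\tau$, we get
\[
\int_0^\infty e^{-\vt t}E[c\cdot\hat Z^+(t)]\,dt\ge f_\vt(Kz^r)-H\kappa/\vt .
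\]
Lemma \ref{lem:queue} and the bound $f_\vt(Kz^r)\le H/\vt$ now give \eqref{eq:lown}.

For a control in the BCP, $\{Z(s_k)\}$ is itself a plan from $K(z+X(s))-v^*s$, with $\zeta_k=X(s_k)-X(s_{k-1})$. The same averaging over $s$ gives \eqref{eq:lowb}.
\end{proof}

\section{Proofs of Theorems \ref{thm:erg} and \ref{thm:disc}}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
For a nonnegative measurable function $g$ we have the Abelian inequality
\[
\limsup_{\vt\downarrow0}\ \vt\int_0^\infty e^{-\vt t}g(t)\,dt\le\limsup_{T\to\infty}\frac1T\int_0^Tg(t)\,dt .
\]
Fix $r$. Multiply \eqref{eq:lown} and \eqref{eq:lowb} by $\vt$, use $f_\vt\ge f_\vt(0)$, and let $\vt\downarrow0$ along the sequence of Proposition \ref{prop:ergdp}. This gives $V^r_E\ge\gamma-H\kappa$ and $V_E\ge\gamma-H\kappa$. Together with Lemma \ref{lem:adm} and Propositions \ref{prop:up} and \ref{prop:upb}, we obtain
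\[
\gamma-H\kappa\le V^r_E\le J^r_E(B^r_E)\le\gamma+H\kappa,\qquad|V_E-\gamma|\le H\kappa .
\]
Since $\kappa=r^{-1/2+\eps}+\delta_r$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Apply Lemma \ref{lem:adm} and Propositions \ref{prop:up}, \ref{prop:upb} and \ref{prop:low}, with $\vt=\theta$ and $z=Mq_0$. They give
\begin{gather*}
f_\theta(G\hat q^r)-H\kappa\le V^r_D\le J^r_D(B^r_D)\le f_\theta(G\hat q^r)+H\kappa,\\
|V_D(Gq_0)-f_\theta(Gq_0)|\le H\kappa .
\end{gather*}
By Proposition \ref{prop:dp}(ii), $|f_\theta(G\hat q^r)-f_\theta(Gq_0)|\le H|\hat q^r-q_0|$, which finishes the proof.
\end{proof}

\appendix
\section{Estimates for Renewal Processes}

Fix a job type and drop the indices $j$ and $r$. Thus, in this appendix only, $\lambda,\mu,\varrho,\sigma$ denote parameters of the $r$-th network. Conditions \ref{cond:mom} and \ref{cond:ht} make all constants uniform in $r$. Let $U_n=\eta(1)+\dots+\eta(n)$ and $\nu=A(t)+1$, so that $R(t)=U_\nu-t$. Write $\clw_p$ for the Wasserstein distance of order $p$ between laws on $\RR$.

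We use two published results. The first is Lorden's inequality \cite{lor}:
\begin{equation}\label{eq:lorden}
\sup_{t\ge0}ER(t)^p\le\frac{p+2}{p+1}\,\frac{E\eta(1)^{p+1}}{E\eta(1)} .
\end{equation}
The second is Sakhanenko's inequality \cite{sak} (see also \cite{rio}). For each $p>2$ there is a constant $a_p$ such that, for independent centered real variables $X_1,\dots,X_n$,
\begin{equation}\label{eq:sak}
\clw_p\Big(\sum_lX_l,\ N\Big(0,\sum_lEX_l^2\Big)\Big)^p\le a_p\sum_lE|X_l|^p .
\end{equation}

\begin{lemma}\label{lem:ren}
For all $t\ge0$, $\|R(t)\|_p\le H_p$ and
\[
\Big\|\sup_{u\le t}|A(u)-\lambda u|\Big\|_p+\Big\|\sup_{u\le t}\Big|\sum_{n\le A(u)}\Delta(n)-\varrho u\Big|\Big\|_p\le H_p\sqrt{1+t}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:lorden}. By the Paley--Zygmund inequality, $P(\eta(1)\ge1/H)\ge1/H$. Comparison with a negative binomial variable then gives $\|\nu\|_p\le H_p(1+t)$. Since $\nu$ is a stopping time, the Burkholder--Rosenthal inequality gives
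\[
\Big\|\max_{n\le\nu}|\lambda U_n-n|\Big\|_p+\Big\|\max_{n\le\nu}\Big|\sum_{l\le n}(\Delta(l)-1/\mu)\Big|\Big\|_p\le H_p\sqrt{1+t}.
\]
It remains to note that $|A(u)-\lambda u|\le1+\max_{n\le\nu}|\lambda U_n-n|$ for $u\le t$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\xi^0(t)=\sum_{n\le\nu}(\Delta(n)-\varrho\eta(n))$. Then for all $t\ge0$,
\[
\clw_p\big(\xi^0(t),N(0,\sigma^2t)\big)\le H_p(1+t)^\eps .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:split}
\xi^0(t)=\sum_{n\le\nu}\big(\Delta(n)-1/\mu\big)+\varrho(\nu/\lambda-t)-\varrho R(t).
\end{equation}
By Lemma \ref{lem:ren} we may assume that $t$ exceeds a large constant, and we may discard the last term. Let $s_1^2=\Var\Delta(1)$ and $s_2^2=\Var\eta(1)$. As $\clw_p$ increases with $p$, we can apply \eqref{eq:sak} with a large exponent. It shows that a centered sum of $n$ sizes, or of $n$ interarrival times, is within $H_pn^{\eps/2}$ in $\clw_p$ of the centered normal law with the same variance.

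Let $F(n)=P(\nu\le n)=P(U_n>t)$. Realize $\nu$ as $F^{-1}(u)$ with $u$ uniform, and put $g_2=\Phi^{-1}(u)$. The sizes are independent of $\nu$. Using a second independent uniform variable, we can therefore realize the first sum in \eqref{eq:split} within $H_pt^\eps$ in $L^p$ of $s_1\sqrt\nu\,g_1$, where $g_1$ is standard normal and independent of $u$. We claim that
\begin{equation}\label{eq:count}
\|\nu/\lambda-t-s_2\sqrt\nu\,g_2\|_p\le H_pt^\eps .
\end{equation}

By Markov's inequality with a large exponent, for each $n\le2\lambda t$ we can couple $U_n$ with a standard normal $g$ so that $P(|U_n-n/\lambda+s_2\sqrt n\,g|>t^\eps)\le t^{-2p}$. Hence, for such $n$,
\begin{equation}\label{eq:cdf}
P\Big(s_2\sqrt n\,g<\frac n\lambda-t-t^\eps\Big)-t^{-2p}\le F(n)\le P\Big(s_2\sqrt n\,g<\frac n\lambda-t+t^\eps\Big)+t^{-2p}.
\end{equation}
Let $\Omega_1=\{t^{-p}\le u\le1-t^{-p},\ \nu\le2\lambda t\}$. Lemma \ref{lem:ren} gives $P(\Omega_1^c)\le H_pt^{-p}$. On $\Omega_1$ put $g_\pm=\Phi^{-1}(u\pm t^{-2p})$. Since $(\Phi^{-1})'(x)\le H/\min(x,1-x)$, we have $|g_\pm-g_2|\le Ht^{-p}$. From $F(\nu-1)<u\le F(\nu)$ and \eqref{eq:cdf},
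\[
s_2\sqrt\nu\,g_-\le\frac\nu\lambda-t+t^\eps,\qquad
\frac{\nu-1}\lambda-t-t^\eps\le s_2\sqrt{\nu-1}\,g_+ .
\]
These inequalities remain valid when $s_2=0$ or $\nu=1$. So on $\Omega_1$ the variable in \eqref{eq:count} is at most $t^\eps+H(1+|g_2|)$ in absolute value. Its $L^{2p}$ norm is at most $H_p\sqrt t$, so by H\"older's inequality $\Omega_1^c$ contributes at most $H_p$ to its $L^p$ norm. This proves \eqref{eq:count}.

Finally, $\|\sqrt\nu-\sqrt{\lambda t}\|_{2p}\le\|\nu-\lambda t\|_{2p}/\sqrt{\lambda t}\le H_p$. The sum of the first two terms in \eqref{eq:split} is thus within $H_pt^\eps$ in $L^p$ of $\sqrt{\lambda t}\,(s_1g_1+\varrho s_2g_2)$, whose law is $N(0,\sigma^2t)$.
\end{proof}

\end{document}
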